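\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{^{\top}}
\def\ve{\varepsilon}
\def\ii{\mathrm i}
\def\pa{\mathrm{pa}}

\begin{document}

\title{\bf Causal Discovery for Binary Outcomes without Valid Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines when, and at what rate, the causal network of $p$ binary variables can be learned from $q$ instruments under unmeasured confounding. The confounders have an arbitrary joint distribution, the targets of the instruments are unknown, and every instrument may act on every variable. We prove that the causal effects are identifiable for all graphs and all confounder distributions, up to the scale of each equation, if and only if every three columns of the intervention matrix are linearly independent. Hence three generic instruments identify a network of any size, and two do not. No faithfulness condition is needed, and feedback is allowed. We then give an algorithm that recovers a graph of bounded in-degree from $O(q+\log p)$ observations, for Gaussian instruments and for genotypes with polygenic effects. Lastly, for Gaussian instruments and sub-exponential errors, we determine the minimax risk at every intervention matrix. It does not tend to zero if three columns are dependent, it is of order $n^{-1/2}$ if the matrix has full column rank, and it equals $\exp\{-\Theta(\sqrt{\log n})\}$ in all other cases.
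\end{abstract}

\section{Introduction}

Many questions in genetics and epidemiology concern a network of binary traits, such as diseases, some of which may cause others. The traits usually share unmeasured causes, and genetic variants serve as instrumental variables (IVs) to separate causation from confounding. A variant, however, tends to act on many traits at once. It may well be that no variant is a valid IV for any trait. This article determines when the causal graph can still be learned in this situation, and how fast.

Causal discovery with instruments of unknown targets was developed for linear models by \citet{li23}, and extended to hidden confounding by \citet{chen24} under a majority rule. \citet{wang23} treat generalized linear models, which include binary outcomes. Their approach assumes a valid IV for every variable, a faithfulness condition, and Gaussian confounders. \citet{zou25} allow partially linear equations and still need a valid IV for every variable. \citet{zou26} dispense with valid IVs in linear models whose errors show $p$ linearly independent patterns of heteroscedasticity. In each of these works, the main identification result requires at least as many instruments as variables. For binary outcomes with a known causal order, \citet{liguo} rely on a majority rule, and \citet{hanlee} show that identification can fail when two equations have only a common covariate. \citet{deng} study two binary variables with effects in both directions. These results leave open what a binary network actually requires of its instruments.

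Our approach uses the fact that a binary variable saturates. When its instruments push it far enough, it equals $0$ or $1$ whatever its parents and confounders do. Suppose that we shift the instruments in a direction that has no direct effect on $Y_j$ and saturates the other variables. The shift then acts like an experiment that sets the parents of $Y_j$. Two such experiments that differ only in $Y_k$ reveal the effect of $Y_k$ on $Y_j$. The shifts are carried out by reweighting observational data. The contributions are as follows.

\begin{enumerate}
\item[(1)] We give a necessary and sufficient condition for identifiability under arbitrary confounding: every three columns of the intervention matrix must be linearly independent (Theorem~\ref{thm:id}). The necessity holds already within the logistic model.
\item[(2)] We give an algorithm that recovers a graph of bounded in-degree from $O(q+\log p)$ observations, with no valid IV, no faithfulness and no knowledge of the causal order (Theorem~\ref{thm:hd}). It runs in polynomial time when $q=O(\log p)$, and a variant does so for every $q$ with a polynomial sample size. The guarantee extends to discrete genotypes (Corollary~\ref{cor:snp}).
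\item[(3)] We determine the minimax rate for the causal effects at every intervention matrix (Theorem~\ref{thm:rate}). The root-$n$ rate is attainable exactly when the matrix has full column rank.
\end{enumerate}

Section 2 introduces the model and characterizes its identifiability. Section 3 describes the algorithms and their relation to earlier ideas. Section 4 gives the statistical theory, and Section 5 concludes. The Appendix contains an example and all proofs.

\section{Binary Structural Equation Models}

\subsection{Directed Graphs, Confounders, and Interventions}

Let $Y\in\{0,1\}^p$, $p\ge2$, be the primary variables and $X\in\R^q$ the instruments. Let $U=(U_{kj})$ be a $p\times p$ adjacency matrix with zero diagonal and columns $u_j$. Let $W=(W_{lj})$ be a $q\times p$ intervention matrix with columns $w_j$. The graph has an edge $k\to j$ when $U_{kj}\ne0$, and $\pa(j)=\{k:U_{kj}\neq0\}$. The \emph{logistic model} of \citet{wang23} takes the graph to be acyclic and sets
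\begin{equation}\label{eq:logit}
\P(Y\mid X,h)=\prod_{j=1}^p\P(Y_j\mid Y_{\pa(j)},X,h_j),\qquad
\P(Y_j=1\mid Y_{\pa(j)},X,h_j)=\sigma(u_j\T Y+w_j\T X+h_j).
\end{equation}
Here $\sigma(t)=1/(1+e^{-t})$, and the confounder $h\in\R^p$ is independent of $X$. We leave the distribution of $h$ unrestricted, so that it absorbs the intercepts.

Our positive results hold in the larger \emph{threshold model}
\begin{equation}\label{eq:thr}
Y_j=I(u_j\T Y+w_j\T X\ge\ve_j),\qquad j=1,\ldots,p,
\end{equation}
where $\ve\in\R^p$ is independent of $X$ and has an arbitrary joint distribution. Model \eqref{eq:logit} is the case $\ve_j=L_j-h_j$, with $L_1,\ldots,L_p$ independent standard logistic variables that are independent of $(X,h)$. In \eqref{eq:thr} the graph may have cycles. In that case $Y$ is any random vector that satisfies the equations almost surely, and the rule that selects among solutions is unrestricted.

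Throughout, $w_j\ne0$ for every $j$, so each variable responds to some instrument. No entry of $W$ has to vanish. The instruments may also act linearly on the confounders, since this changes only $W$. Multiplying $(u_j,w_j,\ve_j)$ by a positive constant leaves \eqref{eq:thr} unchanged. The estimable effect is therefore $U_{kj}/\|w_j\|$, where $\|\cdot\|$ is the Euclidean norm, and we normalize $\|w_j\|=1$ whenever convenient.

\subsection{Identifiability}

A quantity is identifiable at a given model if it has the same value in every model that yields the same distribution of $(X,Y)$. The competing model may have any graph, intervention matrix and confounder distribution.

\begin{assumption}\label{as:supp}
Either $X$ has an everywhere positive density, or $X$ has a density and only logistic models are considered.
\end{assumption}
In the second case, the support of $X$ may be an arbitrarily small ball.

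\begin{theorem}[Identifiability]\label{thm:id}
Under Assumption~\ref{as:supp}, the directions $w_j/\|w_j\|$ are always identifiable. Moreover, for $j\ne k$:

(a) If $w_j$ and $w_k$ are linearly independent and their span contains no other column of $W$, then $U_{kj}/\|w_j\|$ is identifiable, for every $U$ and every distribution of $\ve$.

(b) If $w_j,w_k,w_i$ are linearly dependent but pairwise independent, then two logistic models with intervention matrix $W$ have the same distribution, one with the edge $k\to j$ and one without it.

(c) If $w_j$ and $w_k$ are parallel, then two logistic models with intervention matrix $W$ have the same distribution and different values of $U_{kj}$.

Consequently, the normalized parameters $(U,W)$ are identifiable for every $U$ and every confounder distribution if and only if
\begin{equation}\label{eq:three}
\text{every set of at most three columns of $W$ is linearly independent.}
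\end{equation}
Under \eqref{eq:three}, the probabilities $\P\{Y_j=1\mid \mathrm{do}(Y_{-j}=y),X=x\}$ are also identifiable.
\end{theorem}

For $p\ge3$, condition \eqref{eq:three} says that $W$ has rank at least three in the sense of \citet{kruskal}. It holds for almost every $W$ when $q\ge3$, however large $p$ is, and for no $W$ when $q\le2$. It can be checked from the distribution of the data, because the directions are always identifiable. If every variable has a valid IV, then $W$ contains a nonsingular diagonal $p\times p$ submatrix and \eqref{eq:three} holds.

\section{Method}

In this section $X\sim N(0,I_q)$; a known covariance matrix is removed by whitening. We observe $n$ independent copies of $(X,Y)$, and $\P_n$ denotes their empirical mean. The standard normal density and distribution function are $\phi$ and $\Phi$, and $e_1,\ldots,e_q$ is the standard basis of $\R^q$.

\begin{assumption}\label{as:class}
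The columns of $W$ have unit norm, and for given $d\ge1$, $K\ge1$ and $\kappa\in(0,1]$:

(A) (Sparsity) $|\pa(j)|\le d$ for all $j$.

(B) (Boundedness) $\|u_j\|_1\le K$ and $\E\exp(|\ve_j|/K)\le2$ for all $j$.

(C) (Separation) Every submatrix of at most three columns of $W$ has smallest singular value at least $\kappa$.
\end{assumption}

\subsection{Shifted Models}

For $v\in\R^q$, let $\P_v$ have density $\omega_v(X)=\exp(v\T X-\|v\|^2/2)$ with respect to $\P$. Under $\P_v$ we have $X\sim N(v,I_q)$. The error $\ve$ keeps its distribution and stays independent of $X$, and \eqref{eq:thr} still holds. Define
\[
\mu_j(v)=\P_v(Y_j=1),\qquad s_k(v)=I(w_k\T v>0),\qquad G_j(t)=\P(\ve_j-Z\le t),
\]
where $Z\sim N(0,1)$ is independent of $\ve$.

\begin{proposition}[Saturation]\label{prop:sat}
If $W$ has unit columns, then for all $v$ and $j$:

(a) $G_j(w_j\T v-\|u_j\|_1)\le\mu_j(v)\le G_j(w_j\T v+\|u_j\|_1)$.

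(b) $|\mu_j(v)-G_j(w_j\T v+u_j\T s(v))|\le\sum_{k\in\pa(j)}\P_v\{Y_k\ne s_k(v)\}$.

(c) Under Assumption~\ref{as:class}(B), $\P_v\{Y_j\ne s_j(v)\}\le9e^{-|w_j\T v|/K}$. Also, $\mu_j(v)\ge c_0:=\Phi(-3K)/2$ whenever $w_j\T v\ge0$.
\end{proposition}

Thus, once the parents of $Y_j$ are saturated, $\mu_j$ is nearly a single-index function in which $u_j$ enters as an offset. Neither the joint law of $\ve$ nor the rest of the graph appears.

For a failure probability $\alpha\in(0,1/2]$, put $N=n/\{q+\log(p/\alpha)\}$ and estimate $\mu_j$ by
\[
\widehat\mu_j(v)=\P_n\big[Y_j\min\{\omega_v(X),N^{1/4}\}\big].
\]
The algorithms use the constants
\[
B=\frac{34d}{\kappa^2},\quad \theta=\frac1{16B},\quad R_1=K\log\frac{36}{c_0},\quad R_0=\frac{4R_1}{\theta},\quad \rho=\frac{\sqrt{(\log N)/8}}{B+1}.
\]

\subsection{Identifying the Directions of Intervention}

The first step finds each $w_j$ to the constant accuracy $\theta$ by comparing candidates in pairs.

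\medskip\noindent{\bf Algorithm 1} (Rough directions). For each $j$:
\begin{enumerate}
\item {\bf (Candidates)} Let $\mathcal L_j$ be a $\theta/2$-net of the unit sphere, or the short list constructed in Lemma~\ref{lem:list}.
\item {\bf (Selection)} Let $\bar w_j$ be the element $w$ of $\mathcal L_j$ that maximizes
\[
\min_{w'\in\mathcal L_j\setminus\{w\}}\widehat\mu_j\Big(R_0\frac{w-w'}{\|w-w'\|}\Big).
\]
\end{enumerate}

\subsection{Identifying Parent-Child Relationships via Saturation}

The second step designs three collinear shifts that hold a set $S$ of variables fixed and switch $Y_k$. A second difference along the line removes the direct effect of the instruments on $Y_j$, so rough directions are enough. The parents are unknown, and we deal with this by a minimum and a maximum over $S$.

\medskip\noindent{\bf Algorithm 2} (Edges and effects). For each $j\ne k$ and each $S\subset\{1,\ldots,p\}\setminus\{j,k\}$ with $|S|\le2d$, carry out Steps 1 and 2.
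\begin{enumerate}
\item {\bf (Design)} For $i\in S$, project $\bar w_i$ onto the orthogonal complement of $\{\bar w_j,\bar w_k\}$ and normalize the result to a unit vector $a_i$. Let $v$ be a longest vector of the form $\sum_{i\in S}\pm a_i$. Let $b$ be the shortest vector with $\bar w_j\T b=0$ and $\bar w_k\T b=1$. Put
\[
x_t=\rho\,(14\kappa^{-2}v+tb),\qquad t\in\{-1,1,3\}.
\]
\item {\bf (Contrasts)} With $\widehat J(x)=\int_{-\rho/2}^{\rho/2}\widehat\mu_j(x+\lambda\bar w_j)\,d\lambda$, compute
\[
\Delta_{kj}(S)=2\widehat J(x_1)-\widehat J(x_{-1})-\widehat J(x_3),\qquad \Gamma_{lkj}(S)=\widehat J(x_1+e_l)-\widehat J(x_1).
\]
\item {\bf (Output)} Let $S$ and $S'$ range over sets of size at most $d$, and return
\[
\widehat U_{kj}=\min_S\max_{S'}\Delta_{kj}(S\cup S'),\qquad \widehat W_{lj}=\min_S\max_{S'}\Gamma_{lkj}(S\cup S'),
\]
where the second formula uses any one $k\ne j$.
\end{enumerate}
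The integrals have closed forms in terms of $\Phi$. If a step is undefined, the algorithm returns $\widehat U=0$ and arbitrary unit vectors $\widehat w_j$.

\subsection{Refinement under Full Column Rank}

Suppose that the graph is acyclic and that the smallest singular value of $W$ is at least $\kappa$. The bias of Algorithm 2 can then be removed exactly. Let $\Theta$ be the set of parameters $\vartheta=(U,W)$ with zero diagonal and unit columns, and let $w_1^*,\ldots,w_p^*$ be the columns of $W(W\T W)^{-1}$. A shift along $w_j^*$ changes only the $j$th equation. For $s\in\{0,1\}^p$ with $s_j=1$, for $\xi\in\{0,e_1,\ldots,e_q\}$, and for a large constant $\rho_0$, define
\begin{equation}\label{eq:z}
v=\rho_0\sum_{k\ne j}(2s_k-1)w_k^*+\xi,\qquad z(y)=v-(w_j\T v+u_j\T y)w_j^*,\qquad \psi_{j,s,\xi}(\vartheta)=Y_j\,\omega_{z(Y)}(X).
\end{equation}
The shift $z(Y)$ offsets the effect of the observed parents. At the true parameter, the mean of $\psi_{j,s,\xi}$ therefore does not depend on $(s,\xi)$. Let $\Psi(\vartheta)$ be the vector of all differences $\psi_{j,s,\xi}-\psi_{j,s',\xi'}$.

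\medskip\noindent{\bf Algorithm 3} (Refinement).
\begin{enumerate}
\item {\bf (Initialization)} Run Algorithms 1 and 2 with $\alpha=1/n$. Divide $(\widehat u_j,\widehat w_j)$ by $\|\widehat w_j\|$ and clip the effects to $[-K,K]$. Call the result $\widetilde\vartheta=(\widetilde U,\widetilde W)$.
\item {\bf (Minimization)} If the smallest singular value of $\widetilde W$ is below $3\kappa/4$, return $\widetilde\vartheta$. Otherwise return a minimizer $\widehat\vartheta$ of $\|\P_n\Psi(\vartheta)\|$ over $\vartheta\in\Theta$ with $\|\vartheta-\widetilde\vartheta\|\le r_0$, for a small constant $r_0$.
\end{enumerate}

\subsection{Connections with Identification at Infinity}

The use of extreme covariate values to remove endogeneity goes back to \citet{chamb}. \citet{tamer} applied it to two-player binary games with an excluded regressor, and \citet{khantamer} explained why it can lead to slow rates. The closest condition to \eqref{eq:three} that we know of appears in a recent preprint on sequential multivariate probit models \citep{seqprobit}. It asks for directions that annihilate two index vectors and are positive on others, and four continuous regressors is the smallest number for which it can hold with arbitrarily many equations. Condition \eqref{eq:three} prescribes no signs and no order, holds generically with three regressors, and is also necessary.

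Several devices in the algorithms are borrowed. Integrating a response probability to obtain a linear equation is the special regressor idea of \citet{lewbel}. Offsetting a binary cause by a shift of the covariates is due to \citet{vy}. The choice of signs in Algorithm 2 comes from \citet{bang}, and Algorithm 1 resembles the tournaments in \citet{dl}. Lemma~\ref{lem:list} adapts the dimension reduction of \citet{dkktz}.

\section{Theory}

We first allow $p$ and $q$ to be large. The graph may have cycles, and its depth and out-degree are unrestricted.

\begin{theorem}[Reconstruction of the causal graph via Algorithms 1 and 2]\label{thm:hd}
Let $X\sim N(0,I_q)$ and let Assumption~\ref{as:class} hold. There are $c,C>0$, depending only on $(d,K,\kappa)$, with the following properties. If $N\ge C$ and Algorithm 1 uses nets, then with probability at least $1-\alpha$ there are $\gamma_j\in[3/4,1]$ such that, for all $j,k,l$,
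\begin{equation}\label{eq:bound}
|\widehat U_{kj}-U_{kj}/\gamma_j|+|\widehat W_{lj}-W_{lj}/\gamma_j|\le Ce^{-c\sqrt{\log N}}.
\end{equation}
In particular, suppose that every nonzero $|U_{kj}|$ is at least $\beta\in(0,1]$ and that
\[
n\ge e^{C\log^2(2/\beta)}\{q+\log(p/\alpha)\}.
\]
Then $\{(k,j):|\widehat U_{kj}|>\beta/2\}$ is the true edge set with probability at least $1-\alpha$. The running time is $O(C^qpn+p^{2d+2}q^2n)$.

If also $n\ge Cq^C\log(p/\alpha)$ and Algorithm 1 uses the short lists, the same conclusions hold with probability at least $1-2\alpha$, and the running time is polynomial in $(n,p,q)$ for every $q$.
\end{theorem}

For example, let the entries of $W$ be independent random signs divided by $\sqrt q$, with $q$ a large multiple of $\log p$. With high probability, all inner products between columns are at most $1/4$ in absolute value, so $\kappa\ge1/\sqrt2$. Every instrument then acts on every variable. Yet $O(\log p)$ instruments and $O(\log p)$ observations recover the graph in polynomial time. The order $\log p$ of the sample size is optimal, by Fano's inequality applied to the logistic models with a single edge.

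Genotypes are discrete, so Assumption~\ref{as:supp} does not cover them. The graph can still be recovered when the effect on each trait is spread over many variants.

\begin{corollary}[Discrete instruments]\label{cor:snp}
Let $X_1,\ldots,X_q$ be independent, with known distributions, mean $0$, variance $1$ and $|X_l|\le B_0$. Let Assumption~\ref{as:class} hold, and let every nonzero $|U_{kj}|$ be at least $\beta\in(0,1]$. There are $\tau,C>0$, depending only on $(d,K,\kappa,B_0,\beta)$, such that the following holds. If $\max_{l,j}|W_{lj}|\le\tau$ and $n\ge C\{q+\log(p/\alpha)\}$, then Algorithms 1 and 2, suitably tuned and applied to randomized normal scores of $X$, recover the edge set with probability at least $1-\alpha$.
\end{corollary}

The rate in \eqref{eq:bound} is slow. The next theorem shows that it cannot be improved, apart from the constant $c$, unless $W$ has full column rank. Fix $p$, $q$ and a matrix $W$ with unit columns. Define the minimax risk
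\[
\mathcal R_n(W)=\inf_{\widehat U}\ \sup\ \E\max_{k,j}|\widehat U_{kj}-U_{kj}|.
\]
The supremum is over all acyclic models \eqref{eq:thr} with this $W$ and $X\sim N(0,I_q)$ that satisfy Assumption~\ref{as:class}(B).

\begin{theorem}[Minimax rates]\label{thm:rate}
For every $W$ and every sufficiently large $K$, there are $c,C>0$ such that, for all large $n$:

(a) If \eqref{eq:three} fails, then $\mathcal R_n(W)\ge c$.

(b) If \eqref{eq:three} holds and $\mathrm{rank}(W)<p$, then $e^{-C\sqrt{\log n}}\le\mathcal R_n(W)\le e^{-c\sqrt{\log n}}$.

(c) If $\mathrm{rank}(W)=p$, then $cn^{-1/2}\le\mathcal R_n(W)\le Cn^{-1/2}$. Moreover, at each true parameter $\vartheta^0$, the estimator of Algorithm 3 is such that $\sqrt n(\widehat\vartheta-\vartheta^0)$ converges to a centered normal distribution.

The lower bounds hold already for logistic models with in-degree at most two and with $W$ known. The upper bounds are attained by Algorithms 1--3, which use $W$ only through $\kappa$.
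\end{theorem}

Part (c) covers every model with a valid IV for each variable. For Gaussian instruments, it thus gives root-$n$ estimation of binary causal effects without faithfulness or normal confounders. It also shows that validity can be replaced by full column rank, which holds for almost every $W$ when $q\ge p$. The lower bound in (b) is proved by hiding a single edge. Hence, when $W$ is rank deficient, the factor $e^{C\log^2(2/\beta)}$ in Theorem~\ref{thm:hd} is also unavoidable in general, up to the value of $C$.

\section{Discussion}

For binary networks, the value of a set of instruments is governed by the linear dependencies among the columns of $W$. Dependencies among at most three columns destroy identifiability. Longer dependencies preserve identifiability but rule out every polynomial rate. Without dependencies, the effects can be estimated at the parametric rate. Zero entries of $W$, which define valid IVs, play no role in this classification.

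The results have limits. They use the linear form of the index in \eqref{eq:thr}, and they concern direct effects. The rates assume a known distribution of the instruments, and the constants in Theorem~\ref{thm:hd} grow quickly with $dK/\kappa^2$. We have not studied the algorithms numerically. Counts and Gaussian outcomes do not saturate and need other arguments. The efficiency bound in the full-rank case remains open.

\appendix

\section{Illustrative Example}

Let $q=3$ and $w_i=(1,i,i^2)\T$ for $i=1,\ldots,p$. Every instrument acts on every variable, and \eqref{eq:three} holds by the Vandermonde determinant. A shift $v$ corresponds to the polynomial $P(t)=v_1+v_2t+v_3t^2$, with $w_i\T v=P(i)$. Consider
\[
P_\pm(t)=(t-j)(t-k\pm\tfrac12).
\]
Both polynomials vanish at $j$. They have opposite signs at $k$, and equal nonzero signs at every other integer. Large multiples of these two shifts leave the index $w_j\T X$ unchanged, set $Y_k$ to its two values, and hold all remaining variables fixed. Comparing them gives $U_{kj}$.

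With only the first two instruments, $P$ is linear, and $P(j)=0$ forces $P(t)=c(t-j)$. Only two patterns of the other variables can then be reached. Theorem~\ref{thm:id}(b) shows that the remaining information in the data cannot make up for this.

\section{Technical Proofs}

The constants $c$ and $C$ may change from line to line.

\subsection{Proof of Proposition~\ref{prop:sat}}

Under $\P_v$, the variable $w_j\T X$ is $N(w_j\T v,1)$ and independent of $\ve_j$. Hence, for every constant $t$,
\begin{equation}\label{eq:basic}
\P_v(\ve_j\le w_j\T X+t)=G_j(w_j\T v+t).
\end{equation}
Part (a) follows because $|u_j\T Y|\le\|u_j\|_1$. Part (b) follows because the events $\{Y_j=1\}$ and $\{\ve_j\le w_j\T X+u_j\T s(v)\}$ agree whenever $Y_k=s_k(v)$ for all $k\in\pa(j)$.

For (c), part (a) and Markov's inequality give
\[
\P_v\{Y_j\ne s_j(v)\}\le\P(|\ve_j|+Z\ge|w_j\T v|-K)\le2e^{1+1/(2K^2)}e^{-|w_j\T v|/K}\le9e^{-|w_j\T v|/K}.
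\]
Also $\P(|\ve_j|\le2K)\ge1-2e^{-2}\ge1/2$. So if $w_j\T v\ge0$, then $\mu_j(v)\ge G_j(-K)\ge\Phi(-3K)/2$.

\subsection{Proof of Theorem~\ref{thm:id}}

Lemma~\ref{lem:hide} supplies all the negative results of the article. It alters the confounder distribution so as to imitate a change in an edge.

\begin{lemma}[Hiding an edge]\label{lem:hide}
Suppose that $w_{m+1}=\sum_{k=1}^mc_kw_k$, where $m\ge1$ and all $c_k\neq0$. There are $\delta_0,C,K_0>0$, depending only on $W$, and logistic models $\mathsf A$ and $\mathsf B$ with the following properties. Both have intervention matrix $W$ and in-degree at most two, and both satisfy Assumption~\ref{as:class}(B) with $K=K_0$. They have $|U^{\mathsf A}_{1,m+1}-U^{\mathsf B}_{1,m+1}|=\delta$, and $U^{\mathsf B}_{1,m+1}=0$ if $m\ge2$. Moreover:

(i) If $m\le2$, then $\delta=\delta_0$, and the two models have the same law of $Y$ given $X=x$ for every $x$.

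(ii) If $m\ge3$, then for each $R\ge1$ the models can be chosen with $\delta=\delta_0e^{-CR}$ so that, for $X\sim N(0,I_q)$, their laws of $(X,Y)$ are within $Ce^{-R^2/C}$ in total variation.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:hide}.}
In both models, the variables $Y_j$ with $j>m+1$ are isolated and have $h_j=0$, so we ignore them.

{\bf Step 1: The models.} Put $t_k=c_kw_k\T X$ and $b_k=|c_k|$ for $k\le m$, and put $b_{m+1}=1$. Let $\ve_k=b_kL_k+H_k$, where $H\in\R^{m+1}$ is independent of $X$ and of the logistic variables $L_k$. Consider the system
\begin{align*}
Y_1&=I(t_1\ge\ve_1),\qquad Y_k=I(t_k-2^{k-2}Y_{k-1}\ge\ve_k),\quad 2\le k\le m,\\
Y_{m+1}&=I\Big(\sum_{k\le m}t_k+2^{m-1}Y_m+\delta a(Y)\ge\ve_{m+1}\Big).
\end{align*}
Here $0\le\delta\le1$, and $a(y)=y_1+y_2-1$ if $m=2$, while $a(y)=y_1$ otherwise. Divide the $k$th inequality by $c_k$, and replace $Y_k$ by $1-Y_k$ when $c_k<0$. This gives a logistic model with matrix $W$ and the same graph, because all intercepts are absorbed by $h$. So it suffices to work with the displayed system.

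For $y\in\{0,1\}^m$, define $r=r(t,y)$ by $r_1=t_1$ and $r_k=t_k-2^{k-2}y_{k-1}$. Write $\Sigma r=\sum_{k\le m}r_k$ and $\ell_y=\sum_{k\le m}2^{k-1}y_k$. The $2^m$ numbers $\ell_y$ are distinct. Let $O_y(r)$ be the event that $I(\ve_k\le r_k)=y_k$ for all $k\le m$. Then
\begin{equation}\label{eq:cell}
\P(Y_{1:m}=y,\ Y_{m+1}=1\mid t)=\P\{O_y(r),\ \ve_{m+1}\le\Sigma r+\ell_y+\delta a(y)\}.
\end{equation}
Let $M=4\max_{k\le m+1}b_k$ and $f(x)=\{\pi M\cosh(x/M)\}^{-1}$. In model $\mathsf A$, the vector $H$ has density
\[
f_{\mathsf A}(x)=\phi\Big(x_{m+1}-\sum_{k\le m}x_k\Big)\prod_{k\le m}f(x_k).
\]
Model $\mathsf B$ has $\delta$ replaced by $0$, and $H$ has a density $f_{\mathsf A}+g$ that we now construct.

{\bf Step 2: The effect to be imitated.} Let $g_y(r)$ be the right side of \eqref{eq:cell} minus its value at $\delta=0$, both computed under $f_{\mathsf A}$. Conditioning on $H_1,\ldots,H_m$ shows that $g_y=g_y^0*f^{\otimes m}$, where
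\[
g_y^0(r)=\big\{F(\Sigma r+\ell_y+\delta a(y))-F(\Sigma r+\ell_y)\big\}\prod_{k\le m}\sigma\big((2y_k-1)r_k/b_k\big).
\]
Here $F$ is the distribution function of $L_{m+1}+Z$, so $F'(x)\le Ce^{-|x|}$. In particular $|g_y^0|\le C\delta$.

If $m\le2$, we have the stronger bound
\begin{equation}\label{eq:decay}
|g_y^0(r)|\le C\delta e^{-2\|r\|_1/M}.
\end{equation}
This is immediate for $m=1$. For $m=2$, the function $g_y^0$ vanishes unless $y=(1,1)$ or $y=(0,0)$. For $y=(1,1)$, use $\sigma(x)\le e^{-x_-}$, where $x_-=\max(-x,0)$, together with $\|r\|_1\le|\Sigma r|+2\sum_k(r_k)_-$. The case $y=(0,0)$ is symmetric.

Let $\mathcal S=\{z\in\mathbb C^{m+1}:|\mathrm{Im}\,z_k|\le\pi b_k\text{ for all }k\}$. The density $f$ is analytic for $|\mathrm{Im}\,z|<\pi M/2$. It satisfies $|f(z)|\le\sqrt2f(\mathrm{Re}\,z)$ for $|\mathrm{Im}\,z|\le\pi M/4$, and $f(x-x')\le e^{|x'|/M}f(x)$ for real $x,x'$. Hence $g_y(z_{1:m})$ is analytic near $\mathcal S$ and bounded by $C\delta$ on $\mathcal S$. If $m\le2$, then \eqref{eq:decay} improves this bound to $C\delta\prod_{k\le m}f(\mathrm{Re}\,z_k)$.

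If $m\le2$, put $\zeta=1$ and $\Lambda=1$. If $m\ge3$, put
\[
\zeta(z_{1:m})=\prod_{k\le m}\int_{-2R}^{2R}\phi(z_k-x)\,dx,\qquad\Lambda=e^{2mR/M}.
\]
In the latter case $|\zeta|\le C\Lambda\prod_{k\le m}f(\mathrm{Re}\,z_k)$ on $\mathcal S$. Indeed, $|\phi(z)|\le C\phi(\mathrm{Re}\,z)$ on a bounded strip, and $1/f(x')\le Ce^{2R/M}e^{|x'-x|/M}$ for $|x|\le2R$. So in both cases
\[
|\zeta g_y|\le C\delta\Lambda\prod_{k\le m}f(\mathrm{Re}\,z_k)\quad\text{on }\mathcal S.
\]

{\bf Step 3: The perturbation.} Define
\[
\chi_y(z)=e^{\ell_y^2-z^2}\prod_{y'\ne y}\frac{z-\ell_{y'}}{\ell_y-\ell_{y'}},\qquad
\Xi(z)=\zeta(z_{1:m})\sum_y(-1)^{m-\|y\|_1}g_y(z_{1:m})\,\chi_y\Big(z_{m+1}-\sum_{k\le m}z_k\Big).
\]
Then $\chi_y(\ell_{y'})=I(y=y')$, and $|\chi_y(z)|\le C\phi(\mathrm{Re}\,z)$ on any bounded strip. Thus $|\Xi(z)|\le C\delta\Lambda f_{\mathsf A}(\mathrm{Re}\,z)$ on $\mathcal S$.

Suppose that a function $Q$ of one variable is analytic near the strip $|\mathrm{Im}\,z|\le\pi b$ and decays exponentially there. Put $T_bQ(x)=\{Q(x+\ii\pi b)-Q(x-\ii\pi b)\}/(2\pi\ii b)$. Then, for real $x'$,
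\begin{equation}\label{eq:contour}
\int T_bQ(x)\,dx=0,\qquad\int\sigma\Big(\frac{x'-x}b\Big)T_bQ(x)\,dx=Q(x').
\end{equation}
The first identity is Cauchy's theorem. For the second, integrate $Q(z)/\{1-e^{(z-x')/b}\}$ around the strip. The factor multiplying $Q$ equals $\sigma((x'-\mathrm{Re}\,z)/b)$ on both boundary lines. Its only pole in the strip is at $x'$, with residue $-b$.

Let $g$ be the function on $\R^{m+1}$ obtained by applying $T_{b_k}$ to $\Xi$ in the $k$th variable, for every $k\le m+1$. It is real because $\Xi(\bar z)=\overline{\Xi(z)}$. It satisfies $|g|\le C\delta\Lambda f_{\mathsf A}$, and it integrates to zero in each single variable. Choose $\delta=\delta_0/\Lambda$, with $\delta_0$ so small that $|g|\le f_{\mathsf A}$. Then $f_{\mathsf A}+g$ is a probability density bounded by $2f_{\mathsf A}$. Since $f_{\mathsf A}$ has exponential tails, both models satisfy Assumption~\ref{as:class}(B) for some $K_0$ that does not depend on $R$.

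{\bf Step 4: Comparison.} Since $g$ integrates to zero in its last variable, the two models have the same law of $Y_{1:m}$ given $t$. Write $\sigma_k=\sigma((r_k-x_k)/b_k)$. Adding $g$ to the density changes $\P\{O_y(r),\ \ve_{m+1}\le\Sigma r+\ell_y\}$ by
\[
\int g(x)\,\sigma(\Sigma r+\ell_y-x_{m+1})\prod_{k\le m}\sigma_k^{y_k}(1-\sigma_k)^{1-y_k}\,dx.
\]
Expand the product. Every term that lacks some $\sigma_k$ integrates to zero. By \eqref{eq:contour}, the remaining term equals
\[
(-1)^{m-\|y\|_1}\Xi(r,\Sigma r+\ell_y)=\zeta(r)g_y(r).
\]
So the probabilities \eqref{eq:cell} in the two models differ by exactly $\{1-\zeta(r)\}g_y(r)$. This is zero when $m\le2$, which proves (i).

When $m\ge3$, we have $0\le1-\zeta(r)\le2me^{-R^2/2}$ for $\|r\|_\infty\le R$, and $0\le\zeta\le1$ for all real $r$. Each $r(t,y)$ is a fixed Gaussian vector. The total variation distance is therefore at most $\sum_y\E\{1-\zeta(r(t,y))\}\le Ce^{-R^2/C}$. This proves (ii).

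\medskip\noindent{\bf Proof of Theorem~\ref{thm:id}.}
Parts (b) and (c) are Lemma~\ref{lem:hide}(i) with $m=2$ and $m=1$, after relabeling $k$ as $1$ and $j$ as $m+1$. They show that \eqref{eq:three} is necessary.

For the positive statements, take two models with the same distribution, and mark the second by primes. We may assume that $X\sim N(0,I_q)$. If $X$ has a positive density, reweight both models by the same function of $X$. If both models are logistic, then $\P(Y=y\mid X=x)$ is real analytic in $x$, because $\sigma$ is bounded and analytic on the strip $|\mathrm{Im}\,z|\le\pi/2$. The two conditional laws agree on a set of positive Lebesgue measure, and hence everywhere, so we may change the law of $X$. Normalize all columns of $W$ and $W'$. The two models have the same functions $\mu_j$.

By Proposition~\ref{prop:sat}(a), $\mu_j(rv)\to I(w_j\T v>0)$ as $r\to\infty$ whenever $w_j\T v\ne0$. The same holds with $w_j'$. Hence $w_j'=w_j$ for every $j$.

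Now assume the condition in (a). There is a vector $v_0$ orthogonal to $w_j$ and $w_k$ with $w_i\T v_0\ne0$ for all $i\ne j,k$, since a real vector space is not a finite union of proper subspaces. Choose $b$ with $w_j\T b=0$ and $w_k\T b=1$, and put $v^\pm=v_0\pm\tau b$. For small $\tau>0$, we have $w_i\T v^\pm\ne0$ for all $i\neq j$, and the patterns $s^\pm=s(v^\pm)$ differ only in coordinate $k$. Parts (a) and (b) of Proposition~\ref{prop:sat} give, for every $\lambda\in\R$,
\[
G_j(\lambda+u_j\T s^\pm)=\lim_{r\to\infty}\mu_j(rv^\pm+\lambda w_j)=G_j'(\lambda+u_j'^{\top}s^\pm),
\]
where $G_j'$ here denotes the function $G_j$ of the second model. Both functions are continuous and strictly increasing. Let $\lambda^\pm$ be the point at which the limit equals $1/2$. Then $U_{kj}=\lambda^--\lambda^+=U_{kj}'$, which proves (a).

Under \eqref{eq:three} this applies to every $k$. So $u_j=u_j'$, and then $G_j=G_j'$. The normal characteristic function has no zeros, so $\ve_j$ and $\ve_j'$ have the same law. This law determines $\P\{Y_j=1\mid\mathrm{do}(Y_{-j}=y),X=x\}=\P(\ve_j\le u_j\T y+w_j\T x)$.

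\subsection{Proof of Theorem~\ref{thm:hd}}

In this subsection, constants depend only on $(d,K,\kappa)$.

\begin{lemma}[Uniform estimation]\label{lem:unif}
With probability at least $1-\alpha$, we have $|\widehat\mu_j(v)-\mu_j(v)|\le Ce^{\|v\|^2}N^{-1/4}$ for all $j$ and all $v\in\R^q$. This remains true if $N$ is replaced throughout by a smaller positive number.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:unif}.}
For a class of sets of VC dimension $V$, the largest deviation of $\P_n$ from $\P$ is at most $C[\{V+\log(1/\alpha)\}/n]^{1/2}$ with probability at least $1-\alpha$. This is Theorem 8.3.23 of \citet{versh} combined with the bounded differences inequality. Apply it to the sets $\{Y_j=1,\ \omega_v(X)>t\}$, which are indexed by half-spaces, and take a union bound over $j$. All the deviations are then at most $CN^{-1/2}$. Integrating over $0<t<N^{1/4}$ gives $|\widehat\mu_j(v)-\E\widehat\mu_j(v)|\le CN^{-1/4}$. The truncation bias is at most $N^{-1/4}\E\,\omega_v(X)^2=N^{-1/4}e^{\|v\|^2}$.

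\begin{lemma}[Short lists]\label{lem:list}
If $n\ge Cq^C\log(p/\alpha)$, one can compute in polynomial time lists $\mathcal L_j$ of at most $C$ unit vectors such that, with probability at least $1-\alpha$, each $\mathcal L_j$ contains a vector within $\theta/2$ of $w_j$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem:list}.}
Fix $j$. Let $\mathrm{He}_k(x)$ be the symmetric Hermite tensor of order $k$, and put $T_k=\E\{Y_j\mathrm{He}_k(X)\}/\sqrt{k!}$. Bessel's inequality gives $\|T_k\|_F\le1$. For a unit vector $a$, the Hermite generating function gives
\[
\mu_j(ra)=\sum_{k\ge0}\frac{r^k}{\sqrt{k!}}\langle T_k,a^{\otimes k}\rangle.
\]
Choose $D$ with $\sum_{k>D}R_0^k/\sqrt{k!}\le1/8$, and put $\tau_0=(8\sum_{k=1}^DR_0^k/\sqrt{k!})^{-1}$. If $w_j\T a\ge\theta/4$, then $\mu_j(R_0a)-\mu_j(-R_0a)\ge1/2$ by Proposition~\ref{prop:sat}(c). Hence
\begin{equation}\label{eq:herm}
w_j\T a\ge\theta/4\quad\Longrightarrow\quad|\langle T_k,a^{\otimes k}\rangle|\ge\tau_0\ \text{ for some }1\le k\le D.
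\end{equation}
Each entry of $Y_j\mathrm{He}_k(X)/\sqrt{k!}$ has variance at most one. For $n\ge Cq^{D+1}\log(p/\alpha)$, the entrywise median of means gives $\|\widehat T_k-T_k\|_F\le\tau_0/4$ for all $j$ and $k\le D$, with probability at least $1-\alpha$.

View $\widehat T_k$ as a $q\times q^{k-1}$ matrix. Let $V$ be the span, over $1\le k\le D$, of its left singular vectors with singular value at least $\tau_0/2$. Then $\dim V\le16D/\tau_0^2$. A unit vector $a\perp V$ has $|\langle T_k,a^{\otimes k}\rangle|<3\tau_0/4$ for $1\le k\le D$. By \eqref{eq:herm}, the component of $w_j$ orthogonal to $V$ has norm less than $\theta/4$. So a $\theta/8$-net of the unit sphere of $V$ serves as $\mathcal L_j$.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:hd}.}
We work on the event of Lemma~\ref{lem:unif}, and on that of Lemma~\ref{lem:list} if short lists are used. Take $N$ so large that $\rho\ge16$ and $|\widehat\mu_j(v)-\mu_j(v)|\le c_0/4$ for $\|v\|\le R_0$.

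{\bf Step 1: Rough directions.} Let $w^\dagger$ be an element of $\mathcal L_j$ closest to $w_j$. Then $w_j\T(w^\dagger-w')\ge0$ for all $w'\in\mathcal L_j$. By Proposition~\ref{prop:sat}(c), the score of $w^\dagger$ in Algorithm 1 is at least $3c_0/4$, and so is the score of $\bar w_j$.

Suppose that $\bar w_j\ne w^\dagger$, and put $v=R_0(\bar w_j-w^\dagger)/\|\bar w_j-w^\dagger\|$. Then $\mu_j(v)\ge c_0/2$. Since $9e^{-R_1/K}=c_0/4$, this forces $w_j\T v>-R_1$. With $D_1=\|\bar w_j-w_j\|$ and $D_0=\|w^\dagger-w_j\|\le D_1$, we get
\[
R_1>-w_j\T v=\frac{R_0(D_1^2-D_0^2)}{2\|\bar w_j-w^\dagger\|}\ge\frac{R_0(D_1-D_0)}2.
\]
Since $D_0\le\theta/2$, it follows that $\|\bar w_j-w_j\|\le\theta$ in all cases. Therefore $\gamma_j:=w_j\T\bar w_j\in[3/4,1]$. Also, any three or fewer of the vectors $\bar w_j$ have smallest singular value at least $\kappa-\sqrt3\,\theta\ge\kappa/2$.

{\bf Step 2: The design.} Fix $j,k,S$. The projections used in Algorithm 2 have norm at least $\kappa/2$, and $\|b\|\le2/\kappa$. Changing one sign in $v=\sum_{i\in S}\pm a_i$ cannot make it longer. This gives $|a_i\T v|\ge1$, and so $|\bar w_i\T v|\ge\kappa/2$ for $i\in S$. Also $\|v\|\le2d$. Hence, for $t\in\{-1,1,3\}$,
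\[
\|x_t\|\le B\rho,\qquad\bar w_j\T x_t=0,\qquad\bar w_k\T x_t=t\rho,\qquad|\bar w_i\T x_t|\ge\rho\Big(\frac7\kappa-\frac6\kappa\Big)\ge\rho\quad(i\in S).
\]
For $i\in S$, the sign of $\bar w_i\T x_t$ does not depend on $t$.

Let $x$ be $x_t$ or $x_t+e_l$, and let $|\lambda|\le\rho/2$. Since $\theta B\rho=\rho/16$ and $1\le\rho/16$, we obtain
\begin{equation}\label{eq:margin}
|w_j\T x|\le\rho/8,\qquad|w_i\T(x+\lambda\bar w_j)|\ge3\rho/8\quad(i\in S\cup\{k\}).
\end{equation}
The sign of $w_i\T(x+\lambda\bar w_j)$ is that of $\bar w_i\T x_t$. Finally, $\|x+\lambda\bar w_j\|^2\le(B+1)^2\rho^2=(\log N)/8$. So Lemma~\ref{lem:unif} bounds the error of $\widehat\mu_j$ at all these points by $CN^{-1/8}$.

{\bf Step 3: The contrasts.} Suppose that $\pa(j)\subset S\cup\{k\}$. Put $A=w_j\T x+u_j\T s(x)$ and $\eta=\ve_j-Z$. By Proposition~\ref{prop:sat} and \eqref{eq:margin},
\[
|\mu_j(x+\lambda\bar w_j)-G_j(A+\gamma_j\lambda)|\le9de^{-3\rho/(8K)}.
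\]
Let $[\,\cdot\,]$ denote clipping to the interval $[-\rho/2,\rho/2]$. Then
\[
\int_{-\rho/2}^{\rho/2}G_j(A+\gamma_j\lambda)\,d\lambda=\frac\rho2+\E\Big[\frac{A-\eta}{\gamma_j}\Big].
\]
Since $|A|\le\rho/8+K$ and $\gamma_j\ge3/4$, removing the clipping changes the right side by at most $\frac43\E(|\eta|+K-\rho/4)_+\le Ce^{-\rho/(4K)}$. Therefore
\[
\widehat J(x)=\frac\rho2+\frac{w_j\T x+u_j\T s(x)-\E\ve_j}{\gamma_j}+O\big(e^{-\rho/(4K)}+\rho N^{-1/8}\big),
\]
and the remainder is $O(e^{-c\sqrt{\log N}})$.

We have $2x_1-x_{-1}-x_3=0$. Among the parents of $j$, only $k$ can change its value of $s(x)$, and $s_k(x_t)=I(t>0)$. Hence $\Delta_{kj}(S)$ is within $Ce^{-c\sqrt{\log N}}$ of $U_{kj}/\gamma_j$. In the same way, $\Gamma_{lkj}(S)$ is within this distance of $W_{lj}/\gamma_j$.

{\bf Step 4: Unknown parents.} Let $S^0=\pa(j)\setminus\{k\}$. For any $S$, Step 3 applies to $S\cup S^0$. This bounds every inner maximum in Algorithm 2 from below. For $S=S^0$, Step 3 applies to $S\cup S'$ for every $S'$. This bounds the outer minimum from above. Together these prove \eqref{eq:bound}. The edge set is recovered as soon as the right side of \eqref{eq:bound} is less than $\beta/2$.

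A net has at most $C^q$ elements, and each evaluation of $\widehat\mu_j$ or $\widehat J$ costs $O(nq)$. Algorithm 2 makes $O(q)$ evaluations for each of $O(p^{2d+2})$ triples $(j,k,S)$. This gives the running times.

\subsection{Proof of Corollary~\ref{cor:snp}}

The randomized quantile transform produces $\widetilde X\sim N(0,I_q)$, independent of $\ve$, with $X_l=f_l(\widetilde X_l)$. Each $f_l$ is nondecreasing and $|f_l|\le B_0$. Define $\P_v$ by shifting $\widetilde X$, and put $r_l=\E\{Zf_l(Z)\}\le1$.

We first bound $r_l$ from below. We have $1\le\E\{f_l(Z)-f_l(0)\}^2\le2B_0\E|f_l(Z)-f_l(0)|$. So, with $a=1/(8B_0^2)$,
\[
r_l=\E\{|Z|\,|f_l(Z)-f_l(0)|\}\ge a\Big(\frac1{2B_0}-2B_0a\Big)=\frac1{32B_0^3}=:r_*.
\]

Under $\P_v$, the $X_l$ are independent, with means $r_lv_l+O(v_l^2)$ and variances $1+O(|v_l|)$. Let $\widetilde w_j=(r_lW_{lj})_{l\le q}$. Then $w_j\T X$ has mean $\widetilde w_j\T v+O(\tau\|v\|^2)$ and variance $1+O(\tau\|v\|)$. The absolute third central moments of its summands add up to $O(\tau)$. By the Berry--Esseen theorem, uniformly in $t$,
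\begin{equation}\label{eq:be}
\P_v(\ve_j\le w_j\T X+t)=G_j(\widetilde w_j\T v+t)+O\{\tau(1+\|v\|^2)\}.
\end{equation}

Let $\nu_j=\|\widetilde w_j\|\in[r_*,1]$ and let $Z'$ be an independent standard normal variable. Define
\[
w_j^\circ=\widetilde w_j/\nu_j,\qquad u_j^\circ=u_j/\nu_j,\qquad\ve_j^\circ=\big(\ve_j+\sqrt{1-\nu_j^2}\,Z'\big)/\nu_j.
\]
These satisfy Assumption~\ref{as:class} with $\kappa^\circ=r_*\kappa$ and with some $K^\circ$ that depends only on $(K,B_0)$. They have the same graph, and $G_j^\circ(t)=G_j(\nu_jt)$. Thus \eqref{eq:be} is \eqref{eq:basic} for the new parameters, up to an additive error. Proposition~\ref{prop:sat} therefore holds for them up to an additive error $O\{\tau(1+\|v\|^2)\}$.

The proof of Theorem~\ref{thm:hd} uses the model only through Assumption~\ref{as:class} and that proposition. Run the algorithms with $(d,K^\circ,\kappa^\circ)$, and with $N$ replaced by a constant $N_0\le N$ so large that the right side of \eqref{eq:bound} is less than $\beta/4$. Step 1 tolerates an additive error of $c_0/10$, and Step 3 acquires the extra error $O\{\tau(\log N_0)^{3/2}\}$. For small $\tau$, the total error is less than $\beta/2$. Since $|U_{kj}^\circ|\ge|U_{kj}|$, thresholding at $\beta/2$ recovers the graph.

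\subsection{Proof of Theorem~\ref{thm:rate}}

Constants may now depend on $p$, $q$, $K$ and $W$. The upper bounds depend on $W$ only through $\kappa$.

{\bf Step 1: Lower bounds.} Suppose that two models differ by $\delta$ in an entry of $U$, and that their $n$-sample laws are within $1/2$ in total variation. Then every estimator has risk at least $\delta/4$ at one of them.

If the columns of $W$ are dependent, take a minimal dependent set and call its size $m+1$. It satisfies the hypothesis of Lemma~\ref{lem:hide}. In case (a) we can take $m\le2$, and part (i) of the lemma applies. In case (b) we have $m\ge3$. Apply part (ii) with $R=C'\sqrt{\log n}$ and $C'$ large. The $n$-sample laws are then within $nCe^{-R^2/C}\le1/2$, while $\delta\ge e^{-C\sqrt{\log n}}$.

In case (c), compare the empty graph with the single edge $U_{12}=n^{-1/2}$, both with $h=0$. Their $n$-sample Kullback--Leibler divergence is at most $1/8$, so Pinsker's inequality applies.

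{\bf Step 2: The upper bound in (b).} Apply Theorem~\ref{thm:hd} with $d=p-1$ and $\alpha=1/n$. Then $N\ge\sqrt n$ for large $n$. Normalizing the columns removes the factors $\gamma_j$. So the initial estimator of Algorithm 3 satisfies
\begin{equation}\label{eq:init}
\|\widetilde\vartheta-\vartheta^0\|\le Ce^{-c\sqrt{\log n}}\quad\text{with probability at least }1-1/n.
\end{equation}
It is bounded on the remaining event. This proves (b).

{\bf Step 3: The moment equations in (c).} Let $Q_y(z)=\P_z(Y=y)$. For any $\vartheta$ at which \eqref{eq:z} is defined,
\begin{equation}\label{eq:mean}
\E\,\psi_{j,s,\xi}(\vartheta)=\sum_{y:\,y_j=1}Q_y(z(y)),\qquad w_j\T z(y)+u_j\T y=0.
\end{equation}
Take $\vartheta=\vartheta^0$. Then $z(y)$ depends on $y$ only through $y_{\pa(j)}$, and $w_k\T z(y)=w_k\T v$ for all $k\ne j$. Represent $X$ under $\P_z$ as $z+X_0$, with $X_0\sim N(0,I_q)$.

Since the graph is acyclic, $Y_{\pa(j)}$ is a function of $\ve$ and of the indices $w_k\T X$ with $k\ne j$. So it takes the same value at $X=z(y)+X_0$ as at $X=v+X_0$; call this value $Y^v$. On the event $Y^v=y_{\pa(j)}$, the second identity in \eqref{eq:mean} shows that $Y_j=1$ at $X=z(y)+X_0$ exactly when $\ve_j\le w_j\T X_0$. Summing over $y_{\pa(j)}$ gives
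\[
\E\,\psi_{j,s,\xi}(\vartheta^0)=\P(\ve_j\le w_j\T X_0)=G_j(0).
\]
Hence $\E\Psi(\vartheta^0)=0$.

{\bf Step 4: The Jacobian.} Let $\dot\vartheta=(\dot U,\dot W)$ be tangent to $\Theta$ at $\vartheta^0$, so that $\dot w_j\T w_j=0$. Dots denote derivatives in this direction. In this step, constants do not depend on $\rho_0\ge2$.

At $\vartheta^0$ we have $(2s_k-1)w_k\T z(y)\ge\rho_0-1$ for all $k\ne j$ and all $y$. Proposition~\ref{prop:sat}(c) gives $\P_{z(y)}(Y_{-j}\ne s_{-j})\le Ce^{-\rho_0/K}$. Also $\nabla Q_y(z)=\E_z\{(X-z)I(Y=y)\}$. For any random variable $V$, the Cauchy--Schwarz inequality gives $\|\E_z\{(X-z)V\}\|^2\le\E_zV^2$.

If $y_j=1$ and $y\ne s$, then $\{Y=y\}\subset\{Y_{-j}\ne s_{-j}\}$. The events $\{Y=s\}$ and $\{\ve_j\le w_j\T X+u_j\T s\}$ differ only on $\{Y_{-j}\ne s_{-j}\}$. Using \eqref{eq:basic} and \eqref{eq:mean}, we conclude that for all $y$ with $y_j=1$,
\[
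\big\|\nabla Q_y(z(y))-I(y=s)\,g_jw_j\big\|\le Ce^{-\rho_0/(2K)},\qquad g_j:=\frac{dG_j}{dt}(0)=\E\phi(\ve_j)\ge\frac{\phi(2K)}2.
\]
Moreover, $\|\dot z(y)\|\le C\rho_0\|\dot\vartheta\|$. Differentiating the second identity in \eqref{eq:mean} gives
\[
w_j\T\dot z(s)=-A_j(s,\xi),\qquad\text{where }A_j(s,\xi)=\dot w_j\T z(s)+\dot u_j\T s.
\]
So the derivative of $\E\,\psi_{j,s,\xi}$ equals
\begin{equation}\label{eq:deriv}
-g_jA_j(s,\xi)+O\big(\rho_0e^{-\rho_0/(2K)}\|\dot\vartheta\|\big).
\end{equation}

Let $A^*$ be the largest of the differences $|A_j(s,\xi)-A_j(s',\xi')|$. The difference $A_j(s,e_l)-A_j(s,0)$ is the $l$th coordinate of $\dot w_j-(\dot w_j\T w_j^*)w_j$. This vector has norm at least $\|\dot w_j\|$, because $\dot w_j\perp w_j$. Hence $\|\dot w_j\|\le CA^*$. Changing $s_k$ from $0$ to $1$ changes $A_j$ by $\dot U_{kj}+O(\rho_0\|\dot w_j\|)$. Hence $\|\dot\vartheta\|\le C\rho_0A^*$.

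Let $\mathcal J$ be the Jacobian of $\E\Psi$ at $\vartheta^0$. By \eqref{eq:deriv},
\[
\|\dot\vartheta\|\le C\rho_0\|\mathcal J\dot\vartheta\|+C\rho_0^2e^{-\rho_0/(2K)}\|\dot\vartheta\|.
\]
Fix $\rho_0$ so large that the last coefficient is at most $1/2$. Then $\|\mathcal J\dot\vartheta\|\ge c\|\dot\vartheta\|$, uniformly over the model class.

{\bf Step 5: The upper bound in (c).} Each $Q_y$ is the Gaussian smoothing of a function with values in $[0,1]$. So $\E\Psi$ has uniformly bounded second derivatives near $\vartheta^0$. By Steps 3 and 4, there is a constant $r_0>0$ such that $\|\E\Psi(\vartheta)\|\ge c\|\vartheta-\vartheta^0\|$ on
\[
\mathcal B=\{\vartheta\in\Theta:\|\vartheta-\vartheta^0\|\le2r_0\}.
\]
We take $r_0\le\kappa/8$. On the event in \eqref{eq:init}, and for large $n$, the search region of Algorithm 3 contains $\vartheta^0$ and lies in $\mathcal B$. Since $\|\P_n\Psi(\widehat\vartheta)\|\le\|\P_n\Psi(\vartheta^0)\|$, we get
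\[
c\|\widehat\vartheta-\vartheta^0\|\le\|\E\Psi(\vartheta)|_{\vartheta=\widehat\vartheta}\|\le2\sup_{\vartheta\in\mathcal B}\|\P_n\Psi(\vartheta)-\E\Psi(\vartheta)\|.
\]
On $\mathcal B$, the function $\Psi$ and its derivative in $\vartheta$ are bounded by $Ce^{C\|X\|}$, which is square integrable. For a bounded finite-dimensional family that is Lipschitz with a square-integrable envelope, the supremum has expectation $O(n^{-1/2})$ \citep[Example 19.7 and Corollary 19.35]{vdv}. The remaining event has probability at most $1/n$, and $\widehat\vartheta$ is bounded. This proves the risk bound.

Finally, $\widehat\vartheta$ is consistent and lies in the interior of its search region with probability tending to one. The moment function is smooth with a square-integrable envelope, it has mean zero at $\vartheta^0$, and its Jacobian is injective. Under these conditions the generalized method of moments estimator is asymptotically normal \citep[Theorem 3.4]{nm}. Applying this in a local chart of $\Theta$ completes the proof.

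\end{document}
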